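\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fields of moduli via $\ell$-torsion]{Fields of moduli of three-point $p$-solvable covers, via $\ell$-torsion}
\author{Claude}
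\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite $p$-solvable group whose $p$-Sylow subgroups are cyclic of order $p^n$, and let $K$ be the field of moduli of a three-point $G$-cover. By analyzing the stable model of the cover, Obus proved that the $n$th upper ramification groups of $K/\QQ$ above $p$ are trivial. We give a short proof that computes no stable model and makes no exception for small primes. For $n \geq 1$ it shows that the $v$th groups are trivial for every $v > n-1$, which is best possible.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sintro}

\subsection{Overview}\label{Soverview}
A \emph{three-point $G$-cover} is a connected Galois cover $f: Y \to \PP^1_{\mathbb{C}}$, unramified outside $\{0,1,\infty\}$, together with an identification of its group with $G$. Every such cover comes from $\ol{\QQ}$, so $\Gal(\ol{\QQ}/\QQ)$ permutes their isomorphism classes. The stabilizer of the class of $f$ cuts out a number field, the \emph{field of moduli} of $f$. Although $f$ is specified by nothing more than a pair of generators of $G$, this field is hard to compute. Our subject is the way in which a $p$-Sylow subgroup of $G$ limits its ramification at $p$.

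\subsection{Main result}
The cases in which $p^2 \nmid |G|$ were settled by Beckmann and Wewers.

\begin{theorem}[\cite{Be}]\label{Tbeckmann}
The field of moduli of a three-point $G$-cover is unramified at each prime not dividing $|G|$.
\end{theorem}

\begin{theorem}[\cite{We}]\label{Twewers}
The field of moduli of a three-point $G$-cover is at most tamely ramified at each prime dividing $|G|$ exactly once.
\end{theorem}

Recall that $G$ is \emph{$p$-solvable} if each of its composition factors has order $p$ or order prime to $p$. We prove the following theorem, whose first assertion is the main theorem of Obus \cite[Theorem 1.3]{Ob1}.

\begin{theorem}\label{Tmain}
Let $G$ be a finite $p$-solvable group with a cyclic $p$-Sylow subgroup of order $p^n$. Let $K$ be the field of moduli of a three-point $G$-cover, and let $\widetilde{K}$ be its Galois closure over $\QQ$. At each prime above $p$, the $n$th ramification group of $\widetilde{K}/\QQ$ in the upper numbering is trivial. If $n \geq 1$, then so is the $v$th, for every real $v > n-1$.
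\end{theorem}

\begin{remark}\label{Rmain}
\begin{enumerate}[(i)]
\item The bound $n-1$ cannot be lowered. For $p^n > 2$, the cover $y^{p^n} = x(1-x)$ has field of moduli $\QQ(\zeta_{p^n})$, whose $(n-1)$st ramification group at $p$ is nontrivial.
\item The second assertion is not stated in \cite{Ob1}, although for $p > 3$ it can be extracted from the explicit fields found in \cite[\S7]{Ob1}.
\item We do not recover the description of the stable model in \cite{Ob1}, or the results of \cite{Ob2} on groups that are not $p$-solvable.
\end{enumerate}
\end{remark}

The only earlier proof that we know of is the one in \cite{Ob1}, which continues the line of work of Raynaud \cite{Ra} and Wewers \cite{We}. It passes to a quotient cover $Z \to \PP^1$ with group $\ZZ/p^n \rtimes \ZZ/m$, and then finds a field of definition for the stable model of that cover. This takes the vanishing cycles formula and deformation data of \cite{ObV}, an explicit location of the tails of the special fiber, and the conductor computations of \cite{Vi} and \cite{ObC}. The primes $2$ and $3$ each need calculations of their own.

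We keep the passage to $Z$ and replace the rest. It is enough to make wild inertia act trivially on $H^1(Z, \FF_\ell)$, for one odd prime $\ell \neq p$ of our choosing, and on the points above $0$, $1$, and $\infty$. When $m > 1$, the eigenspaces of $\ZZ/p^n$ on $H^1$ have dimension less than $m$. For a suitable $\ell$, this leaves no room for a wild automorphism. When $m = 1$, Frobenius elements act through Jacobi sums. For a prime that splits in a certain ray class field, we divide these sums by their prime factors and obtain an element of $\ZZ[\ZZ/p^n]$ whose character values all have absolute value $1$. By Parseval's identity it is a group element up to sign, and the sign is positive. So Galois acts through deck transformations, and a twist removes the action.

Several ingredients have precedents. The reduction to $Z$, the division into the cases $m>1$ and $m=1$, and the group-theoretic step in Proposition \ref{Pquotient} come from \cite{Ob1}. Proposition \ref{Ptame} is a form of the known tameness of prime-to-$p$ covers of semistable curves; compare \cite{Sa} and \cite{Ki}. The count for $m>1$ is in the spirit of Minkowski's bound for finite linear groups. Comparing a Jacobi sum with a product of conjugates of a generator goes back to Weil \cite{Wei}, and the conductors of the resulting Hecke characters were studied in \cite{Ro}, \cite{CM}, and \cite{Mi}. We use none of those conductor results. Treating all the Jacobi sums as one element of a group ring is the viewpoint of Ihara \cite{Ih} and Anderson \cite{An}, and the Parseval step is a standard proof of Higman's theorem on torsion units \cite{Hi}. What we add is the combination of these ideas in \S\ref{Smain}, in particular Lemma \ref{Ljacobi}.

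\subsection{Section-by-section summary and walkthrough}
In \S\ref{Sbackground} we record three standard lemmas. In \S\ref{Sstable} and \S\ref{Squotient} we derive a cohomological criterion for wild inertia to fix a $G$-cover. The geometric theorems that we quote for this purpose are stated at the start of \S\ref{Sstable}; they concern arbitrary curves, and covers of degree prime to $p$. We check the criterion for $m>1$ in \S\ref{Ssemidirect} and for $m=1$ in \S\ref{Scyclic}, and we conclude in \S\ref{Sgeneral}. The other outside tools are class field theory, the Chebotarev density theorem, the Lefschetz trace formula for curves, and the absolute value of a Jacobi sum.

\subsection{Notation and conventions}\label{Snotation}
Put $X = \PP^1$ and $X^\circ = X \setminus \{0,1,\infty\}$. All covers of $X$ are geometrically connected and \'etale over $X^\circ$. They are allowed to have fewer than three branch points. For a cover $Z \to X$, we write $Z^\circ$ for the preimage of $X^\circ$ and $D$ for the set of geometric points of $Z \setminus Z^\circ$, which we call \emph{cusps}. Thus $|D| \geq 3$. Cohomology means \'etale cohomology over an algebraic closure.

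For a field $F$ of characteristic $0$, let $G_F$ be its absolute Galois group and put $\Pi_F = \pi_1(X^\circ_F)$. This is an extension of $G_F$ by the geometric fundamental group $\Pi$, which is free profinite on any two of three inertia generators $\gamma_0, \gamma_1, \gamma_\infty$. A $G$-cover over $\ol{F}$ amounts to a surjection $\varphi: \Pi \to G$ up to conjugation in $G$. A \emph{model} over $F$ always includes the $G$-action, and amounts to an extension of $\varphi$ to $\Pi_F$. An element $\sigma \in G_F$ with lift $s \in \Pi_F$ \emph{fixes} the $G$-cover, that is, preserves its isomorphism class, exactly when $\gamma \mapsto \varphi(s\gamma s^{-1})$ is $G$-conjugate to $\varphi$.

We choose an arbitrary embedding $\ol{\QQ} \hookrightarrow \ol{\QQ}_p$, through which $G_{\QQ_p}$ acts on $\ol{\QQ}$. For $L/\QQ_p$ finite, $G_L^v$ denotes the upper ramification filtration and $W_L \subset G_L$ the wild inertia group, a pro-$p$ group. Throughout, $q = p^n$, and $n \geq 1$ until \S\ref{Sgeneral}.

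\section{Background material}\label{Sbackground}

\subsection{The structure of $G$}

\begin{lemma}[{cf.\ \cite[Proposition 2.1]{Ob1}}]\label{Lgroup}
Let $G$ be $p$-solvable with a cyclic $p$-Sylow subgroup of order $q$, and let $N$ be its largest normal subgroup of order prime to $p$. Then $G/N \cong \ZZ/q \rtimes M$, where $M \subseteq (\ZZ/q)^\times$ is cyclic of order $m$ dividing $p-1$.
\end{lemma}

\begin{proof}
The group $Q = G/N$ is $p$-solvable and has no nontrivial normal subgroup of order prime to $p$. In such a group, the largest normal $p$-subgroup $C$ contains its centralizer (\cite[Lemma 1.2.3]{HH}). A $p$-Sylow subgroup is abelian and contains $C$, so it equals $C$. Hence $Q/C$ is a subgroup of $\Aut(C) = (\ZZ/q)^\times$ of order prime to $p$, and the extension splits by the Schur--Zassenhaus theorem.
\end{proof}

\subsection{Wild ramification}\label{Sramification}
Fix a real number $v > n-1$, and put
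$$\Gamma = G_{\QQ_p}^v.$$
Since $v>0$, we have $\Gamma \subseteq W_L$ for every finite extension $L/\QQ_p$ on which $\Gamma$ acts trivially.

\begin{lemma}\label{Lramification}
The group $\Gamma$ acts trivially on the following fields:
\begin{enumerate}[(i)]
\item for $p$ odd, the field cut out by any continuous character $G_{\QQ_p} \to (\ZZ/q)^\times$;
\item for any prime $\ell \neq p$, the narrow ray class field of $\QQ(\zeta_q)$ modulo $\ell(1-\zeta_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F/\QQ_p$ be finite, with maximal ideal $\mathfrak{p}$, and let $w>0$. The image of $G_F^w$ in $G_F^{ab}$ is the image of $1 + \mathfrak{p}^{\lceil w \rceil}$ under the reciprocity map (\cite[XV, \S2]{Se}).

\emph{To (i):} We have $\lceil v \rceil \geq n$, and every element of $1 + p^n\ZZ_p$ is a $(p-1)p^{n-1}$th power.

\emph{To (ii):} Let $F = \QQ_p(\zeta_q)$, with Herbrand function $\psi = \psi_{F/\QQ_p}$. By \cite[IV, Proposition 18]{Se}, the group $\Gamma$ acts trivially on $F$, and $\psi(n-1) = p^{n-1}-1$. So $\Gamma = G_F^{\psi(v)}$, where $\lceil \psi(v) \rceil \geq p^{n-1}$. As $\mathfrak{p}^{p^{n-1}} = (1-\zeta_p)$, the group $\Gamma$ acts on abelian extensions of $\QQ(\zeta_q)$ through local units congruent to $1$ modulo $1-\zeta_p$. These act trivially on the ray class field.
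\end{proof}

\subsection{Cohomology of three-point covers}
Let $Z \to X$ be a $Q$-cover, let $\ell$ be a prime not dividing $|Q|$, and let $\Lambda$ be one of $\FF_\ell$, $\ol{\FF}_\ell$, $\ol{\QQ}_\ell$. The exact sequence
\begin{equation}\label{Eexact}
0 \to \Lambda \to \Lambda^D \to H^1_c(Z^\circ, \Lambda) \to H^1(Z, \Lambda) \to 0
\end{equation}
is equivariant for $Q$, and for the Galois action given by any model.

\begin{lemma}\label{Lregular}
The $\ZZ_\ell$-module $H^1_c(Z^\circ, \ZZ_\ell)$ is free, and as representations of $Q$,
$$H^1_c(Z^\circ, \ZZ_\ell) \otimes \Lambda = H^1_c(Z^\circ, \Lambda) \cong \Lambda \oplus \Lambda[Q].$$
\end{lemma}

\begin{proof}
We may work over $\mathbb{C}$, where Poincar\'e duality identifies $H^1_c$ with $H_1$. Since $X^\circ$ retracts onto a wedge of two circles, $Z^\circ$ retracts onto a connected graph with chain complex $\ZZ[Q]^2 \to \ZZ[Q]$. The lemma follows, because $\Lambda[Q]$ is semisimple.
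\end{proof}

\section{Stable reduction and prime-to-$p$ covers}\label{Sstable}

We use four standard theorems.

\begin{enumerate}[(A)]
\item Let $F$ be a complete discretely valued field with algebraically closed residue field of characteristic $p$. Let $Z/F$ be a smooth, proper, geometrically connected curve with a rational point. If $G_F$ acts trivially on $H^1(Z, \FF_\ell)$ for some prime $\ell \neq 2, p$, then $Z$ has semistable reduction over $F$. (Raynaud's criterion \cite[IX, Proposition 4.7]{SGA7} gives this for the Jacobian. It passes to $Z$ by \cite[Theorem 2.4]{DM}, and trivially in genus at most $1$.)
\item For $k \geq 3$, the stack $\ol{\mathcal{M}}_{g,k}$ of stable $k$-pointed curves is a smooth Deligne--Mumford stack over $\ZZ$. The singular curves form a divisor with normal crossings relative to $\ZZ$ (\cite[Theorem 2.7]{Kn}).
\item Let $u: \mathcal{U} \to S$ be the complement of finitely many disjoint sections in a smooth proper curve, and let $N$ be a finite group of order invertible on $S$. Then $R^1u_*N$ is represented by a finite \'etale $S$-scheme and commutes with base change (\cite[XIII, Corollaires 2.8 and 2.9]{SGA1}). Its geometric fibers are the sets of isomorphism classes of $N$-torsors on the geometric fibers of $u$.
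\item (Abhyankar's lemma.) Let $S$ be a regular, strictly local scheme of residue characteristic $p$, and let $t_1, \ldots, t_j$ be part of a regular system of parameters. The finite \'etale covers of $S \setminus \{t_1 \cdots t_j = 0\}$ that are tame at the generic point of each divisor $\{t_i = 0\}$ are classified by the group $(\prod_{\ell \neq p} \ZZ_\ell)^j$ (\cite[XIII, Corollaire 5.3]{SGA1}).
\end{enumerate}

\begin{prop}\label{Ptame}
Let $Z \to X$ be a cover defined over a finite extension $L/\QQ_p$. Suppose that $W_L$ acts trivially on $D$, and on $H^1(Z, \FF_\ell)$ for some prime $\ell \neq 2, p$. If $N$ is a finite group of order prime to $p$, then $W_L$ fixes the isomorphism class of every $N$-torsor on $Z^\circ_{\ol{L}}$.
\end{prop}

\begin{proof}
The actions on $D$ and $H^1(Z, \FF_\ell)$ become trivial over a finite tame extension of $L$. Let $F$ be the completed maximal unramified extension of that field, and let $R$ be its valuation ring. Passing to $F$ changes neither the wild inertia group nor the set of isomorphism classes of geometric torsors.

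By (A), the curve $Z_F$ has a regular semistable model over $R$. The cusps are $F$-rational, so they extend to sections of its smooth locus. Blow up smooth points of the special fiber until these sections are disjoint, and then contract the unstable components. The result is a stable pointed curve, and hence a map $\Spec R \to \ol{\mathcal{M}}_{g,|D|}$, where $g$ is the genus of $Z$. This map factors through the strict localization $S$ of the stack at the image of the closed point.

By (B), the scheme $S$ is regular, and the locus $S^\circ$ of smooth curves is the complement of a divisor $t_1 \cdots t_j = 0$, where $p, t_1, \ldots, t_j$ are part of a regular system of parameters. Applying (C) to the universal punctured curve gives a finite \'etale cover $T \to S^\circ$, whose fiber over $\Spec \ol{F}$ is the $G_F$-set of isomorphism classes of $N$-torsors on $Z^\circ_{\ol{F}}$. The generic points of the divisors $\{t_i = 0\}$ have characteristic $0$, so $T$ is tame there. By (D), the group $G_F$ acts on the fiber through a quotient of order prime to $p$. Thus wild inertia acts trivially.
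\end{proof}

\section{Quotient covers}\label{Squotient}

The following criterion takes the place of \cite[Proposition 6.2]{Ob1}. The last step of its proof is the argument of \cite[Lemma 6.1]{Ob1}.

\begin{prop}\label{Pquotient}
Let $f: Y \to X$ be a $G$-cover over $\ol{\QQ}_p$, let $N$ be a normal subgroup of $G$ of order prime to $p$, and put $Z = Y/N$. Suppose that the $G/N$-cover $Z \to X$ has a model over a finite extension $L/\QQ_p$ for which $W_L$ acts trivially on $D$, and on $H^1(Z, \FF_\ell)$ for some prime $\ell \neq 2, p$. Then $W_L$ fixes the $G$-cover $f$.
\end{prop}

\begin{proof}
Let $\varphi: \Pi \to G$ correspond to $f$. The model of $Z$ extends $\varphi \bmod N$ to a homomorphism $\Pi_L \to G/N$. Its kernel $\pi_1(Z^\circ_L)$ is an extension of $G_L$ by $\Delta = \varphi^{-1}(N)$.

Lift $\sigma \in W_L$ to $s \in \pi_1(Z^\circ_L)$. By Proposition \ref{Ptame}, the maps $\delta \mapsto \varphi(s\delta s^{-1})$ and $\delta \mapsto \varphi(\delta)$ from $\Delta$ to $N$ are $N$-conjugate. Since $\varphi(\Delta) = N$, we can multiply $s$ by an element of $\Delta$ to make them equal. Then $s$ normalizes $\ker \varphi$, and conjugation by $s$ induces an automorphism $\eta$ of $G$ that is the identity on $N$. It is also the identity on $G/N$, because $s$ has trivial image in $G/N$.

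For $g \in G$, write $\eta(g) = gu$ with $u \in N$. Then $\eta^j(g) = gu^j$ for all $j \geq 1$, so $\eta^{|N|} = 1$. Thus $W_L$ preserves $\ker\varphi$, and its image in $\Out(G)$ has exponent dividing $|N|$. This image is a $p$-group, so it is trivial.
\end{proof}

\section{Proof of the main theorem}\label{Smain}

Let $Q = C \rtimes M$, where $C \cong \ZZ/q$ and $M \cong \ZZ/m$ are as in Lemma \ref{Lgroup}, and let $Z \to X$ be a $Q$-cover over $\ol{\QQ}$. We look for a model as in Proposition \ref{Pquotient}, over a field on which $\Gamma$ acts trivially. If $V$ is a representation of $C$, we write $V_\chi$ for the eigenspace of a character $\chi$.

\subsection{The case $m > 1$}\label{Ssemidirect}
Here $p$ is odd. Since $M$ injects into $\FF_p^\times$, the element $u - 1$ is a unit of $\ZZ/q$ for every $u \neq 1$ in $M$. It follows that $Q$ has trivial center and commutator subgroup $C$, that each element outside $C$ is conjugate into $M$, and that each nontrivial subgroup of $M$ has normalizer $M$.

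\begin{lemma}[{cf.\ \cite[Lemma 7.4]{Ob1}}]\label{Lmodel}
The $Q$-cover $Z \to X$ has a model over a finite extension $L/\QQ_p$ on which $\Gamma$ acts trivially.
\end{lemma}

\begin{proof}
Write the surjection $\Pi \to Q$ as $\varphi = (\xi, \theta)$, where $\theta: \Pi \to M$ is a homomorphism and $\xi: \Pi \to C$ is a cocycle for the action through $\theta$. The $M$-cover given by $\theta$ has an equation $z^m = x^a(1-x)^b$, and $\mu_m \subset \QQ_p$. So $\theta$ extends to $\Pi_{\QQ_p}$, and $G_{\QQ_p}$ then acts on $H^1(\Pi, C)$.

Evaluation at $\gamma_0$ and $\gamma_1$ identifies the cocycles with $(\ZZ/q)^2$. The coboundaries are the multiples of $(\theta(\gamma_0) - 1, \theta(\gamma_1) - 1)$, and at least one of these entries is a unit. Hence $H^1(\Pi, C) \cong \ZZ/q$, and the Galois action is given by a character $G_{\QQ_p} \to (\ZZ/q)^\times$. Let $L$ be the field that it cuts out. By Lemma \ref{Lramification}(i), $\Gamma$ acts trivially on $L$.

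Lift $\sigma \in G_L$ to $s \in \Pi_L$ with $\theta(s) = 1$. The cocycle $\gamma \mapsto \xi(s\gamma s^{-1})$ is cohomologous to $\xi$, which means that $\gamma \mapsto \varphi(s\gamma s^{-1})$ is conjugate to $\varphi$ by an element of $C$. So $\Pi_L$ normalizes $\ker\varphi$ and acts on $Q$ by inner automorphisms. As $Q$ has trivial center, this gives a homomorphism $\Pi_L \to \Inn(Q) = Q$ extending $\varphi$.
\end{proof}

\begin{prop}\label{Psemidirect}
For any model of $Z \to X$ over a finite extension $L/\QQ_p$, the group $W_L$ acts trivially on $D$, and on $H^1(Z, \FF_\ell)$ for some prime $\ell \neq 2, p$.
\end{prop}

\begin{proof}
Each of the three fibers that make up $D$ is a $Q$-set $Q/I$, where $I$ is cyclic and $Q$ is generated by $I$ and one more element. If $I \subseteq C$, then $I$ is normal and $Q/I$ is cyclic, so $I = C$. Otherwise, $I$ is conjugate to a nontrivial subgroup of $M$, and its normalizer has order $m$. In both cases, the automorphism group $N_Q(I)/I$ of the $Q$-set has order prime to $p$. Since $W_L$ commutes with $Q$, it acts trivially on $D$.

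The second case occurs at least once, because the inertia groups generate $Q$. So $C$ has at least three orbits on $D$, and at least one of them is free.

A generator $u$ of $M$ carries $\chi$-eigenspaces of $C$ to $\chi^t$-eigenspaces, where $t$ is an integer of order $m$ modulo $p$. By Dirichlet's theorem, there is a prime $\ell > p$ with $\ell t \equiv 1 \pmod{q}$. It does not divide $2|Q|$, and it has order $m$ modulo $p$. Put $\Lambda = \ol{\FF}_\ell$ and $V = H^1(Z, \FF_\ell) \otimes \Lambda$. By (\ref{Eexact}) and Lemma \ref{Lregular},
$$\dim V_1 = m + 2 - |D/C|, \qquad \dim V_\chi = m - \dim (\Lambda^D)_\chi \quad (\chi \neq 1).$$
Our description of the orbits therefore gives $\dim V_\chi < m$ for every $\chi$.

Let $\sigma \in W_L$. It acts on $V$ with $p$-power order, so it is diagonalizable, and its eigenvalues are $p$-power roots of unity. It preserves each $V_\chi$. Let $\phi$ be the semilinear bijection of $V$ given by the $\ell$th power map on $\Lambda$. Then $u\phi$ commutes with $\sigma$ and maps $V_\chi$ to $V_{\chi^{\ell t}} = V_\chi$. So if $\omega$ is an eigenvalue of $\sigma$ on $V_\chi$, then so are $\omega^\ell, \ldots, \omega^{\ell^{m-1}}$. For $\omega \neq 1$ these $m$ values are distinct, contrary to $\dim V_\chi < m$. Hence $\sigma$ acts trivially on $V$.
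\end{proof}

\subsection{The case $m = 1$}\label{Scyclic}
Here $p$ is any prime. Identify $Q = C$ with $\mu_q$. By Kummer theory, $Z^\circ$ is given by
\begin{equation}\label{Ekummer}
y^q = h(x), \qquad h(x) = x^a(1-x)^b,
\end{equation}
where the integers $a$ and $b$ are not both divisible by $p$, and $c \in C$ acts by $(x,y) \mapsto (x,cy)$. For $1 \leq i \leq n$, put
$$E_i = \QQ(\zeta_{p^i}), \qquad \OO_i = \ZZ[\zeta_{p^i}], \qquad \lambda_i = p^{n-i}(1-\zeta_p).$$
Equation (\ref{Ekummer}) is a model over $E := E_n$.

\begin{lemma}\label{Lcyclotomic}
Let $1 \leq i \leq n$.
\begin{enumerate}[(i)]
\item We have $\Tr_{E_i/\QQ}(\lambda_i \OO_i) \subseteq q\ZZ$.
\item We have $\Nm_{E/E_i}(1 + \lambda_n\OO_n) \subseteq 1 + \lambda_i\OO_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{To (i):} The ring $\OO_i$ is spanned by the elements $\zeta \in \mu_{p^i}$, and
$$\Tr_{E_i/\QQ}(\zeta) = \sum_{j \bmod p^i} \zeta^j - \sum_{j \bmod p^{i-1}} \zeta^{pj}.$$
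The first sum is $0$ or $p^i$, and the second is unchanged when $\zeta$ is replaced by $\zeta_p\zeta$. So $p^i$ divides the trace of $(1-\zeta_p)\zeta$.

\emph{To (ii):} By transitivity, it suffices to show for $i<n$ that $\Nm_{E_{i+1}/E_i}$ maps $1 + \lambda\OO_{i+1}$ into $1 + p\lambda\OO_i$, where $\lambda = \lambda_{i+1} \in \OO_1$. For $z \in \OO_{i+1}$, the norm of $1 + \lambda z$ is $1 + \sum_{j=1}^p \lambda^j s_j$, where $s_j$ is the $j$th elementary symmetric function of the $p$ conjugates of $z$ over $E_i$. For $0<j<p$, the group $\Gal(E_{i+1}/E_i) \cong \ZZ/p$ acts freely by translation on its $j$-element subsets, so $s_j$ is a trace from $\OO_{i+1}$. Such traces lie in $p\OO_i$, since each $\zeta \in \mu_{p^{i+1}}$ has trace $0$ or $p\zeta$. Finally, $p\lambda$ divides $\lambda^p$, since $p$ divides $(1-\zeta_p)^{p-1}$.
\end{proof}

Let $\mathfrak{r}$ be a prime of $E$ with prime residue field $\FF_r$, where $r \neq p$. Then $q \mid r-1$. For $c \in C$ and a character $\chi: C \to E^\times$, put
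$$\nu(c) = \#\{x \in \FF_r \setminus \{0,1\} \, : \, h(x)^{(r-1)/q} = c \bmod \mathfrak{r}\}, \qquad J_\chi = -\sum_{c \in C} \nu(c)\chi(c).$$
Thus $J_1 = 2-r$. For $\chi \neq 1$, the number $-J_\chi$ is a Jacobi sum $\sum_{x \neq 0,1} \rho^a(x)\rho^b(1-x)$, where $\rho$ is a character of $\FF_r^\times$ of the same order as $\chi$. The characters $\rho^a$ and $\rho^b$ are not both trivial. So by \cite[Ch.\ 8, \S3]{IR},
\begin{equation}\label{Eabs}
J_\chi = \pm 1 \quad \text{or} \quad J_\chi \ol{J}_\chi = r \qquad (\chi \neq 1),
\end{equation}
the first case occurring when one of $\rho^a$, $\rho^b$, $\rho^{a+b}$ is trivial.

Fix a prime $\ell \neq 2, p$. The next lemma is the main step.

\begin{lemma}\label{Ljacobi}
Suppose that $\mathfrak{r} = (\alpha)$, where $\Nm_{E/\QQ}(\alpha) = r$ and $\alpha \equiv 1 \pmod{\ell(1-\zeta_p)}$. Then there is an element $c_0 \in C$ such that $J_\chi \equiv \chi(c_0) \pmod{\ell}$ for all $\chi \neq 1$.
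\end{lemma}

\begin{proof}
Put $\alpha_i = \Nm_{E/E_i}(\alpha)$. The conjugates $\tau\alpha_i$, for $\tau \in \Gal(E_i/\QQ)$, have norm $r$ and product $r$. Since $r$ is unramified in $E_i$, they generate distinct prime ideals of $\OO_i$. They are congruent to $1$ modulo $\ell$, and also modulo $\lambda_i$ by Lemma \ref{Lcyclotomic}(ii).

For $\chi$ of order $p^i > 1$, let $\beta_\chi$ be the product of those conjugates of $\alpha_i$ that divide $J_\chi$, and put $\epsilon_\chi = J_\chi/\beta_\chi \in \OO_i$. Then
\begin{equation}\label{Econgruence}
\epsilon_\chi \equiv J_\chi \pmod{\ell\lambda_i},
\end{equation}
and $\epsilon_{\tau \circ \chi} = \tau(\epsilon_\chi)$ for all $\tau \in \Gal(E_i/\QQ)$. Moreover, $|\epsilon_\chi| = 1$. Indeed, in the first case of (\ref{Eabs}) we have $\beta_\chi = 1$. In the second, each conjugate of $\alpha_i$ divides exactly one of $J_\chi$ and $\ol{J}_\chi$, so $\beta_\chi\ol{\beta}_\chi = r$.

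Set $\epsilon_1 = 1$, and for $c \in C$ define
$$e(c) = \frac{1}{q}\sum_\chi \epsilon_\chi \, \chi(c)^{-1}.$$
By Fourier inversion, the same expression with $J_\chi$ in place of $\epsilon_\chi$ equals $-\nu(c)$. The characters of order $p^i$ form a single Galois orbit; let $\chi_i$ be one of them. Subtracting the two expressions gives
$$q\bigl(e(c) + \nu(c)\bigr) = (r-1) + \sum_{i=1}^n \Tr_{E_i/\QQ}\bigl((\epsilon_{\chi_i} - J_{\chi_i})\,\chi_i(c)^{-1}\bigr).$$
We know that $q \mid r-1$, and $q$ divides each trace by (\ref{Econgruence}) and Lemma \ref{Lcyclotomic}(i). Hence $e(c) \in \ZZ$ for all $c$. On the other hand, orthogonality of characters gives
$$\sum_c |e(c)|^2 = \frac{1}{q}\sum_\chi |\epsilon_\chi|^2 = 1, \qquad \sum_c e(c) = \epsilon_1 = 1.$$
So $e$ takes the value $1$ at a single element $c_0$ and vanishes elsewhere. Thus $\epsilon_\chi = \chi(c_0)$ for all $\chi$, and (\ref{Econgruence}) finishes the proof.
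\end{proof}

\begin{prop}\label{Pcyclic}
Let $\Omega$ be the narrow ray class field of $E$ modulo $\ell(1-\zeta_p)$. The $C$-cover $Z \to X$ has a model over $\Omega$ for which $G_\Omega$ acts trivially on $D$ and on $H^1(Z, \FF_\ell)$.
\end{prop}

\begin{proof}
Put $V = H^1_c(Z^\circ, \FF_\ell)$, and begin with the model (\ref{Ekummer}). We claim that each $\sigma \in G_\Omega$ acts on $V$ as an element of $C$.

By the Chebotarev density theorem, infinitely many primes $\mathfrak{r}$ of $E$ of degree one have a geometric Frobenius element $\Phi \in G_E$ that acts as $\sigma$ does on both $\Omega$ and $V$. Choose one that does not divide $p\ell$ and at which $(Z, D)$ has good reduction. Since $\mathfrak{r}$ splits completely in $\Omega$, it has a totally positive generator $\alpha \equiv 1 \pmod{\ell(1-\zeta_p)}$. So Lemma \ref{Ljacobi} applies, and gives an element $c_0 \in C$.

On cohomology, $\Phi$ acts as the Frobenius endomorphism $\Fr$ of the reduction of $Z^\circ$ modulo $\mathfrak{r}$. A point $(x,y)$ of this reduction is fixed by $c^{-1}\Fr$ exactly when $x \in \FF_r$ and $h(x)^{(r-1)/q} = c$. There are $q\nu(c)$ such points. Fix an embedding $E \hookrightarrow \ol{\QQ}_\ell$. The Lefschetz trace formula reads
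$$q\nu(c) = \sum_\chi \chi(c)^{-1} \sum_j (-1)^j \Tr\bigl(\Phi \mid H^j_c(Z^\circ, \ol{\QQ}_\ell)_\chi\bigr).$$
For $\chi \neq 1$ only $j = 1$ contributes, and that eigenspace is a line by Lemma \ref{Lregular}. By Fourier inversion, $\Phi$ acts on this line by $J_\chi$. The eigenspace for $\chi = 1$ is $H^1_c(X^\circ, \ol{\QQ}_\ell)$, on which $\Phi$ acts trivially, by (\ref{Eexact}) for $X$. Since $\ell \neq p$, the free module $H^1_c(Z^\circ, \ZZ_\ell) \otimes \ZZ_\ell[\zeta_q]$ is already the direct sum of its eigenspaces. Reducing modulo $\ell$, we find that $\Phi$, and hence $\sigma$, acts on $V$ as $c_0$. This proves the claim.

By Lemma \ref{Lregular}, $C$ acts faithfully on $V$. So $G_\Omega$ acts on $V$ through a continuous character $\kappa: G_\Omega \to C = \mu_q$. For $d \in \Omega^\times$, the equation $y^q = d\,h(x)$ is another model of the same $C$-cover. Passing to it twists the Galois action by the Kummer character of $d$, with values in $C$. Every continuous character $G_\Omega \to \mu_q$ is a Kummer character, so we can choose $d$ to cancel $\kappa$. For this model, $G_\Omega$ acts trivially on $V$. By (\ref{Eexact}), it acts trivially on $H^1(Z, \FF_\ell)$ and on $\FF_\ell^D/\FF_\ell$. Since $|D| \geq 3$, it also acts trivially on $D$.
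\end{proof}

\subsection{The general $p$-solvable case}\label{Sgeneral}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Let $f: Y \to X$ be the given $G$-cover, over $\ol{\QQ}$. The case $n = 0$ is Theorem \ref{Tbeckmann}; it also follows at once from (C), applied to $X^\circ$ over $\ZZ_p$ with $N = G$. So let $n \geq 1$, let $v > n-1$, and let $\Gamma = G_{\QQ_p}^v$.

Take $N$ and $m$ as in Lemma \ref{Lgroup}, and put $Z = Y/N$. Then $Z \to X$ has a model satisfying the hypothesis of Proposition \ref{Pquotient}, over a finite extension $L/\QQ_p$ on which $\Gamma$ acts trivially. For $m > 1$, this is Lemma \ref{Lmodel} together with Proposition \ref{Psemidirect}. For $m = 1$, take $L = \Omega\,\QQ_p$, and use Proposition \ref{Pcyclic} and Lemma \ref{Lramification}(ii). Since $\Gamma \subseteq W_L$, Proposition \ref{Pquotient} shows that $\Gamma$ fixes $f$. In other words, $\Gamma$ acts trivially on $K$.

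This holds for every embedding $\ol{\QQ} \hookrightarrow \ol{\QQ}_p$. So $\Gamma$ acts trivially on every conjugate of $K$, and hence on $\widetilde{K}$. The upper numbering is compatible with quotients, so the image of $\Gamma$ in $\Gal(\widetilde{K}/\QQ)$ is the $v$th ramification group at the prime determined by the embedding. Every prime above $p$ arises in this way. This proves the second assertion, and $v = n$ gives the first.
\end{proof}

\end{document}
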